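\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage[hidelinks]{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\SETH}{\mathsf{SETH}}
\newcommand{\CSETH}{\mathsf{CNF}\mbox{-}\mathsf{SETH}}
\newcommand{\Col}{\textsc{$q$-Coloring}}
\newcommand{\LCol}{\textsc{$q$-List-Coloring}}
\newcommand{\Path}{\mbox{\textsc{Path}}}
\newcommand{\No}{\textsc{No}}
\newcommand{\Yes}{\textsc{Yes}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{openProblem*}{Open Problem}
\newenvironment{claimproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

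\title{A Short Proof of the Treedepth Boundary for\\ Graph Coloring Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \Col{} problem one has to decide whether a graph has a proper vertex
coloring with $q$ colors. Suppose that we are given $k$ vertices whose removal
leaves a graph from a hereditary class $\cF$ that excludes some biclique.
Jaffke and Jansen [CIAC 2017] proved that, under the Strong Exponential-Time
Hypothesis ($\SETH$), a running time of $\cO^*((q-\varepsilon)^k)$ is attainable
exactly when the $(q+1)$-colorable graphs in $\cF$ have bounded treedepth.
In this paper we give a short, self-contained proof of this theorem. The
algorithm tests one arbitrary coloring of the $k$ vertices and branches on the
reason for its failure. The lower bound uses a path made of three odd segments,
which is colored greedily from both ends. As $\SETH$ has recently been reported
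to be false, we prove the lower bound as an unconditional reduction. One further
step shows that it also holds under the corresponding hypothesis for clauses of
unbounded size, which remains open.
\end{abstract}

\section{Introduction}

In 2011, Lokshtanov, Marx and Saurabh showed that for $q \ge 3$, an
$\cO^*((q-\varepsilon)^k)$ time algorithm for \Col{} on graphs with a feedback
vertex set of size $k$ would yield a faster algorithm for satisfiability
\cite{LMS11}. Jaffke and Jansen \cite{JJ17} asked what happens when forests are
replaced by another graph class $\cF$. This leads to the following problem, in
which $q$ and $\cF$ are fixed and the set $X$ is called a \emph{modulator}.

\begin{center}
\fbox{\parbox{.93\textwidth}{
\textsc{$q$-(List-)Coloring on $\cF+kv$ Graphs}\\
\textbf{Input:} A graph $G$, a set $X \subseteq V(G)$ with $G - X \in \cF$ (and a
list $\Lambda(v) \subseteq [q]$ for each vertex $v$).\\
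\textbf{Parameter:} $k = |X|$.\\
\textbf{Question:} Does $G$ have a proper $q$-coloring (that respects the lists)?}}
\end{center}

They found that the base $q$ can be beaten when $\cF$ has bounded treedepth, and
that it is already optimal under $\SETH$ when $\cF$ is the class of paths. These
two results combine into their main theorem, which we state as a pair of
unconditional implications. (Its proof is completed in Section~\ref{secTD}.)

\begin{theorem}[Jaffke and Jansen \cite{JJ17}]\label{thmMain}
Let $q \ge 3$ and let $\cF$ be a hereditary graph class with $K_{t,t} \notin \cF$
for some $t$.
\begin{enumerate}
\item[(i)] If the $(q+1)$-colorable graphs in $\cF$ have bounded treedepth, then
for some $\varepsilon > 0$, \LCol{} and \Col{} on $\cF+kv$ graphs can be solved
in time $\cO^*((q-\varepsilon)^k)$.
\item[(ii)] Otherwise, an $\cO^*((q-\varepsilon)^k)$ time algorithm for \Col{} on
$\cF+kv$ graphs, for any $\varepsilon > 0$, refutes $\SETH$.
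\end{enumerate}
\end{theorem}

We give a simpler proof of this theorem and of the two results behind it, using
no outside result other than Ramsey's theorem. The paper \cite{JJ17} also
contains two results specific to vertex cover. They play no role in
Theorem~\ref{thmMain} and we do not revisit them.

The main simplification is in the lower bound, which needs a path with lists that
forbids exactly one tuple of colors on the modulator. The path in \cite{JJ17}
cycles through the lists $\{1,2\}$, $\{2,3\}$, $\{3,1\}$ vertex by vertex, with an
extra color at one vertex for each entry of the tuple. To color it, one uses the
extra color at \emph{every} position where the tuple is violated, and repairs the
coloring in between by a case analysis modulo three. We instead spend one long
segment on each of the three lists. An extra color is then missing from the lists
of both neighboring vertices, so \emph{one} violated position suffices and the
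rest of the path is colored greedily. Each segment resembles the OR gadget of
\cite{LMS11,Lam18}. The remaining steps of the reduction, grouping the variables
and simulating lists by a clique, are due to \cite{LMS11}; we choose the group
size as Lampis does \cite{Lam18}.

For the upper bound we keep the \No-certificates of Jansen and Kratsch
\cite{JK13} and the induction of \cite{JJ17} that bounds their size. The algorithm
in \cite{JJ17} tabulates small \No-instances, searches for copies of them together
with suitable sets of neighbors, and falls back on an $\cO^*(2^n)$ time algorithm
for the chromatic number. Ours obtains the same bound from a single rule, which
is classical branching on a violated constraint \cite{MS85}. That the graph
outside the modulator only imposes constraints of bounded arity is also the idea
behind the reductions to satisfiability by Lampis \cite{Lam24} and Kundu et al.\
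\cite{KPSXZ26}.

Two recent preprints announce subexponential algorithms for formulas of bounded
clause size \cite{Ant26,OAI26}. They would refute $\SETH$ and make the literal
statement (ii) vacuous. We make no use of them. What we prove is an explicit
reduction, and Schuler's method for shortening clauses \cite{Sch05} extends it
to arbitrary CNF formulas. Hence (ii) also holds with $\SETH$ replaced by the
weaker hypothesis $\CSETH$, which these algorithms do not refute. Lower bounds of
this strength are known for modulators to forests \cite{LMS11}, and under an even
weaker hypothesis for modulators to constant pathwidth \cite{Lam24}. We have not
found one stated for paths.

Section~\ref{secPrel} fixes our notation. The upper bound is proved in
Section~\ref{secUB} and the lower bound in Section~\ref{secLB}. We put them
together in Section~\ref{secTD} and close with a question in
Section~\ref{secConc}.

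\section{Preliminaries}\label{secPrel}

We write $[a] = \{1,\ldots,a\}$, logarithms are binary, and $\cO^*$ hides factors
polynomial in the input size. Throughout, $q \ge 3$ is a constant.

\subsection{Graphs and Parameters}

Graphs are finite and simple. A class is \emph{hereditary} if it contains all
induced subgraphs of its members, and \Path{} is the class of paths. A \emph{list
coloring} of $(G,\Lambda)$ is a proper coloring that gives each vertex $v$ a color
from $\Lambda(v)$. If there is none, then $(G,\Lambda)$ is a \emph{\No-instance}.
A \emph{subinstance} consists of an induced subgraph with unchanged lists. Note
that \Col{} is the case in which all lists are $[q]$.

\begin{definition}[Treedepth]
An \emph{elimination forest} of $G$ is a rooted forest on $V(G)$ in which, for
every edge of $G$, one endpoint is an ancestor of the other. Its \emph{depth} is
the largest number of vertices on a path from a root to a leaf. The
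\emph{treedepth} of $G$ is the least depth of an elimination forest.
\end{definition}

We use Ramsey's theorem \cite{Ram30} in the following form. For all $L$ and $M$
there is an $N$ such that, whenever the four-element subsets of $[N]$ are labeled
with at most $L$ labels, there are $M+1$ elements all of whose four-element
subsets have the same label.

\subsection{Exponential-Time Hypotheses}

Let $n$ and $m$ be the numbers of variables and clauses of a CNF formula, and let
\textsc{$s$-SAT} be the satisfiability problem for formulas with at most $s$
literals per clause. $\SETH$ \cite{IP01} asserts that there is no $\delta > 0$
such that, for every fixed $s$, \textsc{$s$-SAT} can be solved in time
$\cO^*((2-\delta)^n)$. $\CSETH$ asserts that there is no $\delta > 0$ such that
satisfiability of arbitrary CNF formulas can be decided in time
$(2-\delta)^n (n+m)^{\cO(1)}$. Clearly $\SETH$ implies $\CSETH$.

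\section{Upper Bounds}\label{secUB}

Section~\ref{secNoCert} turns small \No-certificates into an algorithm, and
Section~\ref{secBTD} obtains such certificates from bounded treedepth.

\subsection{Branching on Small No-Certificates}\label{secNoCert}

\begin{definition}[\cite{JK13}]
Let $g \ge 1$ be an integer. A class $\cF$ has \emph{\No-certificates of size $g$}
if every \No-instance of \LCol{} whose graph is in $\cF$ has a \No-subinstance
with at most $g$ vertices.
\end{definition}

\begin{theorem}\label{thmAlg}
Let $\cF$ have \No-certificates of size $g$ and let $r = qg$. Then \LCol{} on
$\cF+kv$ graphs can be solved in time $\cO^*((q^r-1)^{k/r})$.
\end{theorem}

\begin{proof}
Let $(G,\Lambda)$ be the input and $X$ the modulator. An \emph{obstruction} for a
map $\gamma \colon X \to [q]$ is a set $S \subseteq V(G)$ with $|S \cap X| \le r$
and $|S \setminus X| \le g$ such that no list coloring of $G[S]$ agrees with
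$\gamma$ on $S \cap X$. By trying all sets of this size, we can find an
obstruction in polynomial time if one exists.

\begin{claim}\label{clmObs}
If $\gamma$ does not extend to a list coloring of $G$, then it has an obstruction.
\end{claim}
\begin{claimproof}
If $\gamma$ is not a list coloring of $G[X]$, then one or two vertices of $X$ form
an obstruction. Otherwise, delete from the list of each $v \notin X$ the colors
of its neighbors in $X$. This gives a \No-instance on $G-X$, which has a
\No-subinstance on a set $Z$ of at most $g$ vertices. For each $v \in Z$ and each
color deleted from its list, pick one neighbor of $v$ in $X$ with that color.
These at most $qg$ vertices together with $Z$ form an obstruction.
\end{claimproof}

The following procedure decides whether a map $\alpha \colon X \setminus U \to [q]$
extends to a list coloring of $G$. We start it with $U = X$.
\begin{enumerate}
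\item Extend $\alpha$ arbitrarily to $\gamma \colon X \to [q]$. If $\gamma$ has no
obstruction, answer \Yes.
\item Otherwise take an obstruction $S$ and a set $Y$ with
$S \cap U \subseteq Y \subseteq U$ and $|Y| = \min(r,|U|)$. Recurse on the
$q^{|Y|}-1$ extensions of $\alpha$ to $Y$ that differ from $\gamma$ on $Y$, and
answer \Yes{} if and only if one of these calls does.
\end{enumerate}
Step 1 is correct by Claim~\ref{clmObs}. Step 2 is correct because an extension of
$\alpha$ that agrees with $\gamma$ on $Y$ agrees with it on all of $S \cap X$, and
so is not a list coloring of $G$. Each call makes at most $q^r-1$ further calls,
and none if $U$ is empty. The recursion has depth at most $\lceil k/r \rceil$,
which gives the time bound.
\end{proof}

\subsection{Bounded Treedepth}\label{secBTD}

\begin{lemma}\label{lemTD}
If $\cF$ is hereditary and its $(q+1)$-colorable graphs have treedepth at most
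$d$, then $\cF$ has \No-certificates of size $q^d$.
\end{lemma}

\begin{proof}
Given a \No-instance whose graph is in $\cF$, pass to a vertex-minimal
\No-subinstance. Its graph is in $\cF$ and becomes $q$-colorable when a vertex is
deleted. It is therefore $(q+1)$-colorable and has treedepth at most $d$. So it
suffices to show that every \No-instance with an elimination forest of depth at
most $d$ has a \No-subinstance on at most $q^d-1$ vertices.

We use induction on $d$. For $d = 0$ there are no \No-instances. For $d \ge 1$,
no edge joins two trees of the forest, so we may assume that it is a single tree,
with root $v$. For each $c \in \Lambda(v)$, delete $v$ and remove $c$ from the
lists of its neighbors. The result is a \No-instance with an elimination forest of
depth at most $d-1$, so it has a \No-subinstance on a set $Z_c$ of at most
$q^{d-1}-1$ vertices. The set $\{v\} \cup \bigcup_c Z_c$ has at most
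$1 + q(q^{d-1}-1) \le q^d-1$ vertices. It has no list coloring, since one that
gives $v$ the color $c$ would solve the \No-instance on $Z_c$.
\end{proof}

\section{Lower Bounds}\label{secLB}

Section~\ref{secPath} contains the reduction to $\Path+kv$ graphs.
Section~\ref{secCNF} extends it to long clauses and is not needed for
Theorem~\ref{thmMain}.

\subsection{No Nontrivial Algorithm for Path+kv Graphs}\label{secPath}

Let $x_1,\ldots,x_\ell$ be vertices and let $c_1,\ldots,c_\ell \in [q]$. The
\emph{gadget} for these colors is a new path consisting of three consecutive
\emph{segments} of $2\ell+1$ vertices each. The segments have the color
\emph{pairs}
\[
\{1,2\}, \qquad \{2,3\}, \qquad \{3,1\},
\]
in this order, and each vertex receives the pair of its segment as its list.
We remove the color $1$ from the lists of the first and the last vertex of the
path. No color lies in all three pairs, so for each $i \in [\ell]$ we can choose
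a segment whose pair does not contain $c_i$. We call its $2i$-th vertex $\pi_i$,
add $c_i$ to the list of $\pi_i$, and join $\pi_i$ to $x_i$.
Figure~\ref{figGadget} shows an example.

\begin{figure}[ht]
\centering\small
\setlength{\arraycolsep}{4pt}
$\begin{array}{r|ccccc|ccccc|ccccc}
 & & \pi_1 & & & & & & & \pi_2 & & & & & & \\
\text{lists}
 & 2 & 123 & 12 & 12 & 12 & 23 & 23 & 23 & 123 & 23 & 13 & 13 & 13 & 13 & 3\\ \hline
(3,1)
 & 2 & 1 & 2 & 1 & 2 & 3 & 2 & 3 & 2 & 3 & 1 & 3 & 1 & 3 & \times\\
(1,1)
 & 2 & \mathbf{3} & 1 & 2 & 1 & 2 & 3 & 2 & 3 & 2 & 3 & 1 & 3 & 1 & 3
\end{array}$
\caption{The gadget for $(c_1,c_2) = (3,1)$. If $(x_1,x_2)$ is colored $(3,1)$,
the forced coloring fails at the last vertex. If it is colored $(1,1)$, the
greedy colorings from the two ends meet at $\pi_1$.}
\label{figGadget}
\end{figure}

\begin{lemma}\label{lemGadget}
A coloring $\gamma$ of $x_1,\ldots,x_\ell$ extends to a list coloring of the
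gadget if and only if $\gamma(x_j) \ne c_j$ for some $j$.
\end{lemma}

\begin{proof}
Suppose that $\gamma(x_i) = c_i$ for all $i$. Then each segment must alternate
between the colors of its pair. As it has an odd number of vertices, it ends with
the color it begins with. The first segment begins and ends with $2$, hence the
second with $3$, and hence the third with $1$. But $1$ is not on the list of the
last vertex.

Suppose that $\gamma(x_j) \ne c_j$. Color the path greedily from both ends towards
$\pi_j$, leaving out $\pi_j$. This never fails. When its turn comes, an end of the
path has one color on its list and no colored neighbor, a vertex $\pi_i$ has three
colors and two colored neighbors, and any other vertex has two colors and one
colored neighbor. Finally, give $\pi_j$ the color $c_j$. Its two neighbors on the
path are at odd positions of the same segment, so $c_j$ is not on their lists.
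\end{proof}

\begin{theorem}\label{thmPath}
Suppose that \Col{} on $\Path+kv$ graphs can be solved in time
$\cO^*((q-\varepsilon)^k)$ for some $\varepsilon > 0$. Then there is a
$\delta > 0$ such that \textsc{$s$-SAT} can be solved in time
$(2-\delta)^n \cdot (2^s(n+m))^{\cO(1)}$, where neither $\delta$ nor the hidden
constant depends on $s$. In particular, $\SETH$ fails.
\end{theorem}

\begin{proof}
We may assume that $\varepsilon \le 1$. Choose an integer $p$ with
$2(q-\varepsilon)^p \le q^p$ and let $b = \lfloor \log q^p \rfloor$, so that
$(q-\varepsilon)^p < 2^b \le q^p$. The first inequality lets us define
$\delta > 0$ by $(2-\delta)^b = (q-\varepsilon)^p$. The second lets us fix a
surjection $f \colon [q]^p \to \{0,1\}^b$.

Given a formula $\varphi$, split its variables into $\lceil n/b \rceil$ groups of
size at most $b$, and create $p$ vertices with list $[q]$ for each group. Applying
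$f$ to each group, and ignoring surplus bits, decodes every coloring of these
vertices into a truth assignment. Every assignment arises in this way. A clause
meets at most $s$ groups, so its value is determined by the colors of at most $ps$
vertices. For each clause and each coloring of those vertices that makes it false,
add the gadget for this coloring. By Lemma~\ref{lemGadget}, the resulting graph
has a list coloring if and only if $\varphi$ is satisfiable.

Every gadget begins with the list $\{2\}$ and ends with the list $\{3\}$. We can
therefore join the last vertex of each gadget to the first vertex of the next
without adding a constraint, and the gadgets then form a single path. To remove
the lists, add a clique $z_1,\ldots,z_q$ and join every other vertex $v$ to those
$z_c$ with $c \notin \Lambda(v)$. In a $q$-coloring we can rename the colors so
that each $z_c$ has color $c$. Hence the final graph is $q$-colorable if and only
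if $\varphi$ is satisfiable.

There are at most $m q^{ps}$ gadgets with $\cO(ps)$ vertices each, so the graph
can be built in time $(2^s(n+m))^{\cO(1)}$. The group vertices and the clique form
a modulator to \Path{} of size $k \le pn/b + p + q$. The theorem follows, as
\[
(q-\varepsilon)^k \le (q-\varepsilon)^{p+q} \cdot (q-\varepsilon)^{pn/b}
= (q-\varepsilon)^{p+q} \cdot (2-\delta)^n. \qedhere
\]
\end{proof}

Since a path is a linear forest, this also gives the lower bound of \cite{JJ17}
for modulators to linear forests.

\subsection{Clauses of Unbounded Size}\label{secCNF}

Theorem~\ref{thmPath} tolerates clauses of size $\cO(\log m)$, and Schuler's
branching rule \cite{Sch05} reduces any formula to that case.

\begin{corollary}\label{corCNF}
If \Col{} on $\Path+kv$ graphs can be solved in time $\cO^*((q-\varepsilon)^k)$
for some $\varepsilon > 0$, then $\CSETH$ fails.
\end{corollary}

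\begin{proof}
Take $\delta$ from Theorem~\ref{thmPath} and an integer $K \ge 1$ with
$2^{1/K}(2-\delta) < 2$. Given a formula, we may assume that no clause repeats a
variable. Number the clauses and let $s = K\lceil \log(m+1) \rceil$. While some
clause has more than $s$ literals, take the first such clause and branch. Either
(a) shorten it to its first $s$ literals, or (b) set these $s$ literals to false
and simplify the formula. The formula is satisfiable if and only if one of the two
results is.

Along a branch, (a) is used at most $m$ times and (b) at most $n/s$ times. A
clause is never selected again after (a), so a leaf is determined by the sequence
of clauses on which (b) was used. Hence there are at most
$(m+1)^{n/s} \le 2^{n/K}$ leaves. As $2^s$ is polynomial in $m$, applying
Theorem~\ref{thmPath} at every leaf takes total time
$(2^{1/K}(2-\delta))^n (n+m)^{\cO(1)}$.
\end{proof}

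\section{The Treedepth Boundary}\label{secTD}

It remains to get from unbounded treedepth to long induced paths. Jaffke and
Jansen quote a theorem from \cite{ALR12} for this step, which goes back to Galvin,
Rival and Sands \cite{GRS82}. We include the case we need. The proof is the Ramsey
argument of \cite{GRS82}, with vertex colors added to the labels to make the
biclique induced.

\begin{lemma}\label{lemRamsey}
For all $s,t \ge 1$ there is an $N$ such that every $(q+1)$-colorable graph $G$
with a path on $N$ vertices has an induced path on $s$ vertices or an induced
$K_{t,t}$.
\end{lemma}

\begin{proof}
Fix a proper $(q+1)$-coloring and a path $v_1 \ldots v_N$, and suppose that $G$
has no induced path on $s$ vertices. For $i < j$ let $Q_{ij}$ be a shortest path
from $v_i$ to $v_j$ in $G[\{v_i,\ldots,v_j\}]$. It is induced, so it has fewer
than $s$ vertices. Label a quadruple $h < i < j < l$ with $0$ if no edge joins
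$Q_{hi}$ to $Q_{jl}$. Otherwise pick such an edge, say from the $a$-th vertex of
$Q_{hi}$ to the $b$-th vertex of $Q_{jl}$, and let the label consist of $a$, $b$
and the colors of these two vertices. There are at most $1 + s^2(q+1)^2$ labels.

Let $M = \max(s,4t)$. For large $N$, Ramsey's theorem gives indices
$i_0 < \cdots < i_M$ all of whose quadruples have the same label. Write
$R_j = Q_{i_{j-1} i_j}$ for $j \in [M]$. Whenever $j' \ge j+2$, the paths $R_j$
and $R_{j'}$ are disjoint and the common label applies to them.

Suppose that the label is $0$. In the connected graph induced by
$R_1,\ldots,R_M$, number each vertex by the first $R_j$ that contains it. The
numbers of adjacent vertices differ by at most one, while $v_{i_0}$ has number $1$
and $v_{i_M}$ has number $M$. A shortest path between these two vertices is
therefore an induced path on at least $s$ vertices, a contradiction.

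So the label specifies positions $a$ and $b$. The $a$-th vertices of
$R_1,R_3,\ldots,R_{2t-1}$ are then all adjacent to the $b$-th vertices of
$R_{2t+1},R_{2t+3},\ldots,R_{4t-1}$. Each of these two sets has a single color and
is thus independent, so together they induce $K_{t,t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Part (i) follows from Lemma~\ref{lemTD} and Theorem~\ref{thmAlg}, because
$(q^r-1)^{1/r} < q$.

For part (ii), recall that a depth-first search forest of a graph is an
elimination forest whose root-to-leaf paths are paths of the graph. Hence the
$(q+1)$-colorable graphs in $\cF$ contain arbitrarily long paths. Since $\cF$ is
hereditary and $K_{t,t} \notin \cF$, Lemma~\ref{lemRamsey} shows that every path
belongs to $\cF$. An algorithm for $\cF+kv$ graphs is therefore one for $\Path+kv$
graphs, and Theorem~\ref{thmPath} applies.
\end{proof}

Ending the proof with Corollary~\ref{corCNF} instead gives the following.

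\begin{corollary}
Assume $\CSETH$, let $q \ge 3$, and let $\cF$ be a hereditary class that excludes
some $K_{t,t}$. Then \Col{} on $\cF+kv$ graphs has an $\cO^*((q-\varepsilon)^k)$
time algorithm for some $\varepsilon > 0$ if and only if the $(q+1)$-colorable
graphs in $\cF$ have bounded treedepth.
\end{corollary}

\section{Conclusion}\label{secConc}

We have reproved the treedepth boundary for \Col{} with one branching rule and one
greedily colored gadget, and we have shown that it holds under $\CSETH$. The two
sides differ in the size of the color patterns that the graph outside the
modulator can forbid. Under bounded treedepth, every failure is explained by a
constant number of modulator vertices, whereas a path can forbid a single pattern
of any length. It would be interesting to know whether paths are any harder than
long clauses.

\begin{openProblem*}
Does the converse of Corollary~\ref{corCNF} hold? Or can the lower bound for
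$\Path+kv$ graphs be derived from the hypothesis on circuits that \cite{Lam24}
uses for modulators to constant pathwidth?
\end{openProblem*}

\begin{thebibliography}{99}

\bibitem{ALR12}
A.~Atminas, V.~V. Lozin, and I.~Razgon.
Linear time algorithm for computing a small biclique in graphs without long
induced paths. In \emph{SWAT}, pages 142--152, 2012.

\bibitem{Ant26}
Claude (Anthropic).
A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, October 2026.

\bibitem{GRS82}
F.~Galvin, I.~Rival, and B.~Sands.
A Ramsey-type theorem for traceable graphs.
\emph{Journal of Combinatorial Theory, Series B}, 33(1):7--16, 1982.

\bibitem{IP01}
R.~Impagliazzo and R.~Paturi.
On the complexity of $k$-SAT.
\emph{Journal of Computer and System Sciences}, 62(2):367--375, 2001.

\bibitem{JJ17}
L.~Jaffke and B.~M.~P. Jansen.
Fine-grained parameterized complexity analysis of graph coloring problems.
In \emph{CIAC}, 2017. arXiv:1701.06985.

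\bibitem{JK13}
B.~M.~P. Jansen and S.~Kratsch.
Data reduction for graph coloring problems.
\emph{Information and Computation}, 231:70--88, 2013.

\bibitem{KPSXZ26}
M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi.
After ETH: Foundations of subexponential parameterized algorithms.
arXiv:2612.03668, 2026.

\bibitem{Lam18}
M.~Lampis.
Finer tight bounds for coloring on clique-width.
In \emph{ICALP}, 2018. arXiv:1804.07975.

\bibitem{Lam24}
M.~Lampis.
Circuits and backdoors: Five shades of the SETH.
arXiv:2407.09683, 2024.

\bibitem{LMS11}
D.~Lokshtanov, D.~Marx, and S.~Saurabh.
Known algorithms on graphs of bounded treewidth are probably optimal.
In \emph{SODA}, pages 777--789, 2011.

\bibitem{MS85}
B.~Monien and E.~Speckenmeyer.
Solving satisfiability in less than $2^n$ steps.
\emph{Discrete Applied Mathematics}, 10(3):287--295, 1985.

\bibitem{OAI26}
OpenAI.
The Exponential Time Hypothesis is false. Preprint, October 2026.

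\bibitem{Ram30}
F.~P. Ramsey.
On a problem of formal logic.
\emph{Proceedings of the London Mathematical Society}, s2-30:264--286, 1930.

\bibitem{Sch05}
R.~Schuler.
An algorithm for the satisfiability problem of formulas in conjunctive normal
form. \emph{Journal of Algorithms}, 54(1):40--44, 2005.

\end{thebibliography}

\end{document}
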